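# A short proof of Kollár's theorems on log K3 surfaces with irreducible boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár proved that a smooth log K3 surface $(S,N)$ with geometrically irreducible boundary is determined by $S\setminus N$, and he computed $\operatorname{Aut}(S\setminus N)$. We prove both results, over any field, by one induction on the number of blow-ups needed to resolve a map.

## 1. Introduction

Let $k$ be any field. Following [Ko], a *log K3 surface* over $k$ is a pair $(S,N)$ in which:

- $S$ is a projective surface, and $S_{\bar k}$ is rational with at worst Du Val singularities;
- $N\in|-K_S|$ is a curve with at worst nodes, contained in the smooth locus of $S$.

**All boundaries $N$ in this paper are geometrically irreducible.** We write $U=S\setminus N$ and $d=(N^2)$.

By adjunction, $N$ has arithmetic genus 1. So either $N$ is smooth, or it has exactly one node $s$, which is then a $k$-point. The node is *split* if its two branches are defined over $k$. The surface $S$ is *del Pezzo* if $N$ is ample.

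**Theorem (Kollár).** *Let $(S,N)$ be a log K3 surface over $k$, with $S$ smooth or del Pezzo. There is a subgroup $G\subset\operatorname{Aut}(U)$, generated by Geiser involutions, with the following properties.*

**(a)** *Let $(S',N')$ be a log K3 surface over $k$, and put $U'=S'\setminus N'$. For every isomorphism $\phi\colon U\to U'$ there is a unique $g\in G$ such that $\phi g$ extends to an isomorphism $(S,N)\to(S',N')$. In particular,*
$$U\cong U'\iff (S,N)\cong(S',N').$$

**(b)** $\operatorname{Aut}(U)=G\rtimes\operatorname{Aut}(S,N)$.

**(c)** *The group $G$ is*

- *$\mathbb Z/2$, if $N$ is nodal and $d=3$;*
- *the infinite dihedral group $\mathbb Z/2*\mathbb Z/2$, if $N$ has a split node and $d\ge4$;*
- *trivial in all other cases.*

The group $G$ is Kollár's $\operatorname{Aut}^\circ(S\setminus N)$. Parts (a), (b) and (c) contain, respectively, Theorem 1, formula (1.2) and Theorem 2 of [Ko]. His Theorem 2 asks only that $S$ be smooth at the node. This implies that $S$ is smooth along $N$, because $N$ is a Cartier divisor that is smooth elsewhere.

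### Previous work

Yoshihara [Yo] and Orevkov [Or] constructed automorphisms of infinite order of the complement of a nodal plane cubic. McDuff and Siegel [MS] extended the underlying birational construction to other del Pezzo surfaces. Kollár [Ko] recognized variants of these maps as Geiser involutions and proved the Theorem. The involutions were later used in [KV] and [Li].

The only earlier proof of the Theorem that I know is Kollár's. It treats low degrees and unsplit nodes separately. In the main case, after the involutions are constructed, it has four steps [Ko, §§1, 5–8]:

1. Construct an auxiliary genus one curve that meets $N$ in a single point.
2. Compute how the involutions change the contact orders of a cusp with the branches of $N$.
3. Bound the multiplicity of the cusp by the genus formula, with exceptional cases for $d=4,5$, and use this to lower the degree of the curve.
4. Prove a Noether–Fano criterion, using discrepancies, to show that the resulting map is an isomorphism.

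### What is new

The proof below needs none of these four steps. It rests on two observations.

- If $\phi$ does not extend, then the first $d-2$ blow-ups of its minimal resolution are forced, and they are exactly those that define a Geiser involution. Composing with that involution shortens the resolution (Lemma 2). The same argument covers smooth boundaries, low degrees and unsplit nodes.
- On the blow-up of the node, each involution sends the boundary curve to one of the two points above the node. This shows at once that the involutions satisfy no further relations (Lemma 3).

No step depends on the characteristic, whereas [Ko] leaves some minor points in characteristic 2 to the reader.

Several ideas are borrowed. The involutions are Kollár's, and he uses the fact that $N$ must become a $(-1)$-curve to settle $d\le3$ [Ko, §§3–4]. Induction on the number of base points is the method of Lamy's proof of Jung's theorem [La]; see also [DL]. That the base points form a single tower was observed for complements of plane curves by Blanc [Bl, §2]; see also [He, §2]. Everything we need from these sources is proved below.

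## 2. Standard facts

Geometric arguments take place over $\bar k$. Whether a rational map defined over $k$ is an isomorphism can be checked there. A *$(-1)$-curve* is a smooth rational curve of self-intersection $-1$ in the smooth locus of a surface. Besides adjunction and Stein factorization, we use the following textbook facts, valid in every characteristic.

**(F1)** A birational map of smooth projective surfaces becomes a morphism after finitely many blow-ups of points of indeterminacy. A birational morphism of such surfaces is a composition of point blow-ups. A $(-1)$-curve can be contracted to a smooth point, and any morphism that maps it to a point factors through this contraction. See [Ha, V.5].

**(F2)** A normal surface has a unique resolution of singularities that contracts no $(-1)$-curve, its *minimal resolution*. In particular, automorphisms lift to it. See [Ba, Ch. 4].

**(F3)** A normal projective rational surface $T$ has $H^1(T,\mathcal O_T)=0$. (By the Leray spectral sequence, this group injects into the corresponding group of a resolution.)

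We apply (F1) only to maps that are isomorphisms on $U$ and to curves outside $U$. Singular points of $U$ therefore play no role in it: one can resolve them first and restore them afterwards. We identify $U$ with its preimage under any blow-up centred over $N$.

## 3. The Geiser involutions

Suppose that $N$ has a node $s$. Let $B\to S$ be the blow-up of $s$, with exceptional curve $E_1$. The strict transform $N_B$ of $N$ is a smooth rational curve with $(N_B^2)=d-4$. It meets $E_1$ transversally in two points $b_+,b_-$, which we call the *branches*.

Assume $d\ge3$, put $r=d-2$, and fix a branch $b$. Starting from $B$, perform $r-1$ further blow-ups, each at the point of the strict transform of $N$ that lies over $b$. Call the result
$$\pi_b\colon T_b\to S .$$
The complement of $U$ in $T_b$ is a cycle of smooth rational curves
$$D=\tilde N+E_1+\dots+E_{r-1}+E_r ,\qquad\text{with self-intersections}\quad -1,-2,\dots,-2,-1 .$$
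Here $\tilde N$ is the strict transform of $N$, and $E_i$ comes from the $i$-th blow-up. Every centre was a node of the boundary, so $D\in|-K_{T_b}|$. If $d=3$, then $T_b=B$ does not depend on $b$.

**Lemma 1.** *Let $S$ be smooth or del Pezzo. Then $T_b$ has an involution $\tau_b$ that preserves $U$ and interchanges $\tilde N$ and $E_r$. The* Geiser involution *$\sigma_b=\tau_b|_U$ is defined over $k$ if $d=3$ or the node is split. It is independent of $b$ if $d=3$, and*
$$\alpha\sigma_b\alpha^{-1}=\sigma_{\alpha(b)}\qquad\text{for all }\alpha\in\operatorname{Aut}(S,N).\tag{1}$$

*Proof.* Write $T=T_b$ and $M=\mathcal O_T(D)|_D$. By adjunction, $M$ has degree 1 on $\tilde N$ and $E_r$, and degree 0 on the other components. In particular, $(D^2)=2$.

The curves $\tilde N$ and $E_r$ are joined at a point $P$, and also by the chain $Q=E_1\cup\dots\cup E_{r-1}$, on which $M$ is trivial. (If $r=1$, let $Q$ be their second common point.) A section of $\mathcal O_{\mathbb P^1}(1)$ is determined by its values at two points, and these values are arbitrary. Hence
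$$H^0(D,M)\cong H^0(P,M|_P)\oplus H^0(Q,M|_Q)\cong\bar k^2,$$
and $M$ is globally generated. By (F3) and the sequence
$$0\to\mathcal O_T\to\mathcal O_T(D)\to M\to0,$$
the system $|D|$ has dimension 2 and no base points. It defines a morphism $f\colon T\to\mathbb P^2$ of degree $(D^2)=2$, with $D=f^*L$ for a line $L$.

Let $T\to T^*\to\mathbb P^2$ be the Stein factorization. The normal double cover $T^*$ contains exactly two curves over $L$, namely the images of $\tilde N$ and $E_r$. So the cover is not purely inseparable. It is therefore Galois, and its involution interchanges these two curves.

A curve contracted by $T\to T^*$ has intersection number 0 with $K_T\sim-D$, so it is not a $(-1)$-curve. If $S$ is smooth, $T$ is thus the minimal resolution of $T^*$. If $S$ is del Pezzo, then $U=f^{-1}(\mathbb P^2\setminus L)$ is affine and contains no contracted curve, so $T$ is obtained from $T^*$ by minimally resolving just the singular points over $L$. In both cases, (F2) lifts the involution to an involution $\tau_b$ of $T$. It preserves $U$ because $f\tau_b=f$.

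If $d=3$ or the node is split, then $T$ and $f$ are defined over $k$. Hence so is the involution of the separable quadratic extension $k(T)/k(\mathbb P^2)$. Finally, $\tau_b$ is determined by $|-K_{T_b}|$, so it depends only on the surface $T_b$. This gives the assertion for $d=3$. It also gives (1), since $\alpha$ lifts to an isomorphism $T_b\to T_{\alpha(b)}$. ∎

## 4. Shortening a resolution

Let $\phi\colon U\to U'$ be an isomorphism over $k$, as in the Theorem. A *resolution* of $\phi$ is a diagram over $\bar k$
$$S\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }S',\qquad q=\phi p,$$
in which $p$ and $q$ are compositions of blow-ups of points lying over $N$ and $N'$ respectively. Resolutions exist by (F1).

The boundary $p^{-1}(N)=q^{-1}(N')$ has, say, $n+1$ components. Since $N$ and $N'$ are irreducible, $p$ and $q$ each consist of $n$ blow-ups. Call $n$ the *length* of the resolution, and let $\ell(\phi)$ be the least length of a resolution. Then $\ell(\phi)=0$ if and only if $\phi$ extends to an isomorphism of pairs. The last part of (F1) gives:

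$(*)$ *If, in a resolution of length $n$, some $(-1)$-curve is contracted by both $p$ and $q$, then $\ell(\phi)<n$.*

**Lemma 2.** *Suppose $\ell(\phi)>0$. Then $N$ is nodal, $d\ge3$, and the node is split if $d\ge4$. Moreover, $\ell(\phi\sigma_b)<\ell(\phi)$ for some branch $b$.*

*Proof.* Take a resolution of length $n=\ell(\phi)$. Let $C,C'\subset Z$ be the strict transforms of $N,N'$.

*Step 1: the centres form a tower.* Since $n>0$, the morphism $q$ contracts some $(-1)$-curve. By $(*)$, this curve is not contracted by $p$, so it is $C$. Thus **$C$ is a $(-1)$-curve contracted by $q$.** The same argument with $p$ and $q$ exchanged shows that $C'$ is the only $(-1)$-curve contracted by $p$.

Write $p$ as $Z=Z_n\to\dots\to Z_0=S$, where $Z_{i+1}\to Z_i$ is the blow-up of $x_i\in Z_i$. Every point of $Z_i$ over which $Z\to Z_i$ is not an isomorphism has a $(-1)$-curve in its fibre, and that curve must be $C'$. So for $i<n$ there is just one such point. It is $x_i$, and it is the image of $C'$. In particular, $x_{i+1}$ maps to $x_i$.

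*Step 2: the first $d-2$ centres are forced.* The map $C\to N$ is not an isomorphism, since $C\cong\mathbb P^1$ and $N$ has arithmetic genus 1. So $x_0$ is a singular point of $N$. That is, $N$ is nodal and $Z_1=B$.

The curve $N_B$ is smooth with self-intersection $d-4$, and $(C^2)=-1$. Hence $d\ge3$, and exactly $d-3$ of the points $x_1,\dots,x_{n-1}$ lie on strict transforms of $N$. If $x_{i+1}$ does, then so does its image $x_i$. These points are therefore $x_1,\dots,x_{d-3}$, which means that
$$Z_{d-2}=T_b ,$$
where $b=x_1$ if $d\ge4$, and $b$ is either branch if $d=3$.

If $d\ge4$, then by Step 1 the map $\phi^{-1}\colon S'\dashrightarrow B$ contracts $N'$ to $b$. This map is defined over $k$ and $N'$ is geometrically integral, so $b$ is a $k$-point. Hence the node is split.

*Step 3: apply the involution.* Write $p=\pi_b\rho$ with $\rho\colon Z\to T_b$, and put $\hat p=\pi_b\tau_b\rho$. As rational maps, $\hat p=\sigma_bp$, so $q=(\phi\sigma_b)\hat p$. Thus $(\hat p,q)$ is a resolution of $\phi\sigma_b$ of length $n$. By Lemma 1,
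$$\hat p(C)=\pi_b\tau_b(\tilde N)=\pi_b(E_r)=\{s\}.$$
So the $(-1)$-curve $C$ is contracted by both $\hat p$ and $q$, and $(*)$ gives $\ell(\phi\sigma_b)<n$. ∎

## 5. Absence of relations

**Lemma 3.** *In the setting of Lemma 1, let $w=\sigma_{b_m}\cdots\sigma_{b_1}$, where $m\ge1$ and $b_{i+1}\ne b_i$ for all $i$. If $d=3$, assume $m=1$. Then $w\colon S\dashrightarrow S$ contracts $N$ to $s$. In particular, $w\notin\operatorname{Aut}(S,N)$.*

*Proof.* For $m=1$ this holds because $\tau_b(\tilde N)=E_r$. So let $d\ge4$, and view each $\sigma_b$ as a birational self-map of $B$. The morphism $T_b\to B$ is an isomorphism over $B\setminus\{b\}$, and it contracts $E_r$ to $b$ because $r\ge2$. Therefore $\sigma_b$ is regular at every point of $N_B\setminus\{b\}$ and sends that point to $b$.

Each $b_i$ lies in $N_B\setminus\{b_{i+1}\}$. So for any $x\in N_B\setminus\{b_1\}$ we may apply the factors of $w$ one after another, obtaining
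$$x\mapsto b_1\mapsto b_2\mapsto\dots\mapsto b_m .$$
The point $b_m$ lies over $s$. ∎

## 6. Proof of the Theorem

Put $G=\langle\sigma_{b_+},\sigma_{b_-}\rangle$ if $N$ is nodal and $d=3$, or if $N$ has a split node and $d\ge4$. Put $G=\{1\}$ otherwise. By Lemma 1, $G$ consists of $k$-automorphisms of $U$, and its two generators coincide when $d=3$.

Every element of $G$ other than the identity is a word $w$ as in Lemma 3. No such word lies in $\operatorname{Aut}(S,N)$, and in particular none is the identity. This proves (c), and also
$$G\cap\operatorname{Aut}(S,N)=\{1\}.\tag{2}$$

Given $\phi\colon U\to U'$, choose $g\in G$ with $\ell(\phi g)$ minimal. If $\ell(\phi g)>0$, then Lemma 2 gives $\sigma_b\in G$ with $\ell(\phi g\sigma_b)<\ell(\phi g)$, a contradiction. So $\phi g$ extends to an isomorphism $(S,N)\to(S',N')$. If $\phi h$ also extends, with $h\in G$, then $g^{-1}h\in\operatorname{Aut}(S,N)$, so $g=h$ by (2). This proves (a).

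Taking $(S',N')=(S,N)$ in (a) gives $\operatorname{Aut}(U)=\operatorname{Aut}(S,N)\cdot G$. By (1), $\operatorname{Aut}(S,N)$ normalizes $G$. Together with (2), this proves (b). ∎

## References

[Ba] L. Bădescu, *Algebraic Surfaces*, Universitext, Springer, 2001.

[Bl] J. Blanc, The correspondence between a plane curve and its complement, *J. Reine Angew. Math.* 633 (2009), 1–10.

[DL] A. Dubouloz and S. Lamy, Automorphisms of open surfaces with irreducible boundary, arXiv:1404.4838.

[Ha] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Mathematics 52, Springer, 1977.

[He] M. Hemmig, Isomorphisms between complements of projective plane curves, *Épijournal Géom. Algébrique* 3 (2019), Article 16.

[Ko] J. Kollár, Log K3 surfaces with irreducible boundary, arXiv:2407.08051.

[KV] J. Kollár and D. Villalobos-Paz, Cubic surfaces with infinite, discrete automorphism group, *Rend. Lincei Mat. Appl.* 36 (2025), 563–590.

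[La] S. Lamy, Une preuve géométrique du théorème de Jung, *Enseign. Math.* (2) 48 (2002), 291–315.

[Li] Y. Liu, Special valuations and automorphisms of affine log Calabi–Yau varieties, arXiv:2609.22737.

[MS] D. McDuff and K. Siegel, Singular algebraic curves and infinite symplectic staircases, arXiv preprint, 2024.

[Or] S. Yu. Orevkov, On rational cuspidal curves. I. Sharp estimate for degree via multiplicities, *Math. Ann.* 324 (2002), 657–673.

[Yo] H. Yoshihara, Projective plane curves and the automorphism groups of their complements, *J. Math. Soc. Japan* 37 (1985), 87–113.
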